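\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\upshape(\alph*),itemsep=1pt}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
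\newcommand{\cL}{\mathcal{L}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Closed sums of plane waves along arbitrary linear subspaces\\ and the range of the $k$-plane transform\\ with finitely many directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^n$ be a bounded convex domain, let $X_1,\dots,X_m$ be linear subspaces of $\R^n$, and let $L^p(\Omega;X_i)$ consist of the $L^p$-functions which are constant on the planes parallel to $X_i$. For $1<p<\infty$ we prove that
\[
 L^p(\Omega;X_1)+\dots+L^p(\Omega;X_m)
\]
is closed, and even complemented, in $L^p(\Omega)$ whenever $\partial\Omega$ is of class $C^2$ with positive principal curvatures. Nothing is assumed about $n$, the dimensions of the $X_i$ or their relative position. A convex domain has this property for all finite families if and only if, for every subspace $Y$, its sections parallel to $Y$ have bounded eccentricity. For a given family, and on any bounded domain which is star-shaped with respect to a ball, the sum is closed if and only if for every proper subspace $Z$ spanned by members of the family the partial sum over $X_i\subset Z$ is closed. An example shows that it is not enough to test pairs of summands.

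The main step is an algebraic splitting of a high derivative $\D^N g$ into parts adapted to the lattice generated by the $X_i$. It is inserted into the averaged Taylor formula.

As consequences we describe the range of the $k$-plane transform with finitely many directions by moment conditions and obtain geometric convergence of the Kaczmarz method.
\end{abstract}

\section{Introduction}

\subsection{Overview}
A \emph{plane wave}, or generalized ridge function, is a function which is constant on all planes parallel to a fixed linear subspace. For a bounded open set $\Omega\subset\R^n$ and a subspace $X\subset\R^n$ put
\[
 L^p(\Omega;X):=\{f\in L^p(\Omega)\mid \partial_v f=0\text{ in }\mathscr D'(\Omega)\text{ for all }v\in X\}.
\]
If $\Omega$ is convex, these are the $L^p$-functions of the form $F\circ\pi_X$, where $\pi_X$ is the orthogonal projection onto $X^\perp$. Each such space is closed. Given non-zero proper subspaces $X_1,\dots,X_m$, the \emph{closure problem} asks whether
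\begin{equation}\label{eq:S}
 S:=L^p(\Omega;X_1)+\dots+L^p(\Omega;X_m)
\end{equation}
is closed as well. By the open mapping theorem this is so if and only if there is a constant $c$ such that every $g\in S$ can be written as
\begin{equation}\label{eq:stable}
 g=f_1+\dots+f_m,\qquad f_i\in L^p(\Omega;X_i),\qquad \sum_{i=1}^m\norm{f_i}_{L^p(\Omega)}\le c\,\norm{g}_{L^p(\Omega)}.
\end{equation}
The problem arose in computerized tomography in the 1970s. It was solved for subspaces any two of which span $\R^n$, and for lines in $\R^3$. Here we solve it, for $1<p<\infty$, for arbitrary subspaces in every dimension on smooth convex domains of positive curvature. We also determine all convex domains on which the answer is affirmative for every family.

\subsection{The classical closedness theorems}
In the plane the question was studied by Hamaker and Solmon \cite{HS} for the disc and by Falconer \cite{Fa} for convex sets. Petersen, Smith and Solmon \cite{PSS} proved closedness, under mild assumptions on $\Omega$, for hyperplanes and more generally when
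\begin{equation}\label{eq:pairwise}
 X_i+X_j=\R^n\qquad\text{for all }i\ne j.
\end{equation}
Boman \cite{Bo} treated planar domains with Lipschitz or weaker boundary regularity for $1\le p<\infty$.

Without \eqref{eq:pairwise} the shape of the boundary matters. Boman showed that for lines in $\R^n$, $n\ge3$, the sum can fail to be closed on a smooth convex domain. He also proved that for lines in $\R^3$ it is closed if $\Omega$ is convex and the principal curvatures do not vanish at finitely many points determined by the lines. For a functional analytic treatment of the three-dimensional problem see Svensson \cite{Sv}, and for a survey see the monograph of Pinkus \cite{Pi}.

Abstract criteria such as those of \cite{Fe13} ask that products of the underlying operators be almost compact. They do not apply directly when $X_i+X_j\neq\R^n$, since two summands then share the infinite-dimensional space $L^p(\Omega;X_i+X_j)$. The closest result for unrestricted families is Hartz's theorem \cite{Ha} that finite sums of Fock spaces over subspaces of $\C^n$ are closed. By the Wiener chaos decomposition it answers the analogous question in $L^2$ of the Gaussian measure, where there is no boundary. We know of no earlier theorem for arbitrary subspaces on a bounded domain.

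\subsection{Closedness theorems for subspaces of arbitrary dimension}
We call every sum of some of the $X_i$ a \emph{flat}; this includes the empty sum $\{0\}$. For a subspace $Y$ and an index set $J\subset\{1,\dots,m\}$ we write
\[
 I(Y):=\{i\mid X_i\subset Y\},\qquad S_J:=\sum_{i\in J}L^p(\Omega;X_i).
\]
Our first result reduces the closure problem to lower dimensions. If $\Omega$ is star-shaped with respect to a ball, then by Theorem~\ref{thm:reduction}
\begin{equation}\label{eq:red}
 S\text{ is closed}\quad\Longleftrightarrow\quad S_{I(Z)}\text{ is closed for every flat }Z\neq\R^n.
\end{equation}
Under \eqref{eq:pairwise} the right-hand side is trivially true.

We say that a convex domain $\Omega$ has \emph{round sections along $Y$} if there is a number $\Lambda$ such that every non-empty section $\Omega\cap(z+Y)$ contains a ball of the plane $z+Y$ whose radius is at least $1/\Lambda$ times the diameter of the section. Our main result, Theorem~\ref{thm:main}, states that $S$ is closed if $\Omega$ has round sections along every flat which contains at least two of the $X_i$. Moreover, the $f_i$ in \eqref{eq:stable} can be chosen to depend linearly on $g$, and
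\begin{equation}\label{eq:kernel}
 S=\{g\in L^p(\Omega)\mid q(\partial)g=0\text{ for all polynomials }q\text{ vanishing on }X_1^\perp\cup\dots\cup X_m^\perp\}.
\end{equation}
The hypothesis holds for every family if $\partial\Omega$ is $C^2$ with positive principal curvatures, and for almost every rotation of a given family if $\Omega$ is a polytope (Corollary~\ref{cor:examples}). Conversely, if the sections along some subspace are not round, then some sum is not closed (Theorem~\ref{thm:necessity}).

\begin{remark}
For one prescribed family, round sections are sufficient but not necessary; our exact criterion in that case is \eqref{eq:red}. The endpoints $p=1$ and $p=\infty$ are not covered, because the proof uses a singular integral estimate.
\end{remark}

\subsection{Proof ideas for closedness theorems}
Suppose first that \eqref{eq:pairwise} holds and that $g=\sum f_j$. Differentiating once along each $X_j$ with $j\ne i$ removes all summands except $f_i$. Since $X_i+X_j=\R^n$, this produces every derivative of $f_i$ of order $m-1$, so that
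\begin{equation}\label{eq:classical}
 \D^{m-1}f_i=L_i(\D^{m-1}g)\qquad\text{with a constant linear map }L_i.
\end{equation}
A coercive estimate then bounds $f_i$ modulo polynomials. Recovering all derivatives of a high order from given differential expressions is the device behind the inequalities of Aronszajn and Smith \cite{Sm} and behind Korn-type inequalities, see e.g.\ \cite{LMN}.

In general no identity like \eqref{eq:classical} can hold, because any function constant along $X_i+X_j$ can be moved from $f_i$ to $f_j$. We replace it by a splitting
\begin{equation}\label{eq:splitintro}
 \D^Ng=\sum_{Z}\ell_Z(\D^Ng),
\end{equation}
in which $Z$ runs over the flats other than $\R^n$. The constant linear map $\ell_Z$ removes the summands with $X_j\not\subset Z$. The delicate point is that it also preserves the invariance of each remaining summand. We construct the $\ell_Z$ by removing jets of the symbols along the spaces $Z^\perp$, one after the other. The orders of these jets decrease quickly, much as in the construction of smooth finite elements \cite{HLW}.

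Inserted into Sobolev's averaged Taylor formula (cf.\ \cite{DS}), the splitting \eqref{eq:splitintro} decomposes $g$ boundedly into a polynomial and elements of the spaces $S_{I(Z)}$. The argument is then repeated on the sections parallel to each $Z$. Roundness makes the constants independent of the section.

\subsection{Motivation for the closure problem}
\subsubsection{Tomography with finitely many directions}
The map which assigns to a density on $\Omega$ its integrals over all planes parallel to $X_1,\dots,X_m$ is the adjoint of the summation map $(f_i)\mapsto\sum f_i$. Hence $S$ is closed exactly when consistent data can always be reproduced by a density whose norm is controlled by the data. For $p=2$ closedness also governs the speed of the Kaczmarz method \cite{HS,BBL}. Both consequences are stated in Corollary~\ref{cor:tomo}.

\subsubsection{Additive models with overlapping indices}
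Let a random vector $x$ have a density which is bounded above and away from zero on $\Omega$ and vanishes elsewhere. If $A_1,\dots,A_m$ are matrices with kernels $X_1,\dots,X_m$, then $S$ is the space of additive models $\sum F_i(A_ix)$ with summands in $L^p$. Its closedness guarantees that best approximations exist. Closedness and complementability of such sums of marginal subspaces are discussed in \cite[Section 3]{Fe16}. Theorem~\ref{thm:main} gives both, also when the row spaces of the $A_i$ overlap.

\section{Notation and technical preliminaries}
Throughout, $1<p<\infty$ and $\Omega$ is non-empty, open and bounded. Functions are complex-valued; the real case follows by taking real parts. By $C^\infty(\overline\Omega)$ we mean the restrictions of functions which are smooth near $\overline\Omega$. An open set is \emph{star-shaped with respect to a ball} $B$ if it contains every segment joining one of its points to a point of $B$. We write $B_r$ for the open ball of radius $r$ about the origin. If a subspace $Y$ is given, the sections of $\Omega$ are denoted by
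\[
 \Omega_z:=\{y\in Y\mid z+y\in\Omega\},\qquad z\in\pi_Y\Omega.
\]

\subsection{Considerations from polynomial algebra}
In this section we work in a Euclidean space $\R^d$, which will later be $\R^n$ or a subspace of it. Let $\cH_k$ be the space of homogeneous polynomials of degree $k$ and $\cP_k$ the space of polynomials of degree at most $k$. For a subspace $X$, let $\cH_k(X)$ and $\cP_k(X)$ consist of their \emph{$X$-invariant} elements, i.e., those which are constant along $X$. For smooth $g$ we regard the $k$-th derivative as an element of $\cH_k$:
\[
 \D^kg(x)[h]:=\sum_{|\alpha|=k}\frac{\partial^\alpha g(x)}{\alpha!}\,h^\alpha .
\]
Symbols of differential operators are elements $q\in\C[\xi]$, $\xi=(\xi_1,\dots,\xi_d)$, and a lower index $k$ denotes the homogeneous part of degree $k$ of an ideal. Let $\fp(X)$ be the ideal generated by the linear forms $v\cdot\xi$ with $v\in X$. It consists of the polynomials vanishing on $X^\perp$, and $\fp(X+X')=\fp(X)+\fp(X')$.

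The pairing $\langle q,h\rangle:=q(\partial)h$ between $\C[\xi]_k$ and $\cH_k$ is non-degenerate. In coordinates adapted to $X$ one sees that
\begin{equation}\label{eq:annih}
 \fp(X)_k\text{ is the annihilator of }\cH_k(X).
\end{equation}
For $J\subset\{1,\dots,m\}$ we set
\[
 \fa_J:=\bigcap_{i\in J}\fp(X_i),\qquad K_J:=\{g\in L^p(\Omega)\mid q(\partial)g=0\text{ for all }q\in\fa_J\},
\]
where $\fa_\emptyset:=\C[\xi]$. Thus $K_J$ is closed, $S_J\subset K_J$, $K_{\{i\}}=L^p(\Omega;X_i)$ and $K_\emptyset=\{0\}$.

If $J\subset I(Y)$, the ideal $\fa_J$ can be formed either in $Y$ or in $\R^n$. The first one generates the second, because adjoining the variables of $Y^\perp$ commutes with intersections. Hence membership in $K_J$ can be tested with derivatives along $Y$ alone.

\begin{observation}\label{obs:taylor}
Let $g$ be smooth near $x$, and let $q(\partial)g=0$ there for all $q\in\fa_J$. Then for every $k$ the Taylor polynomial of $g$ at $x$ of degree $k$ belongs to $\sum_{i\in J}\cP_k(X_i)$.
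\end{observation}

\begin{proof}
For $q\in(\fa_J)_l$ we have $\langle q,\D^lg(x)\rangle=q(\partial)g(x)=0$. By \eqref{eq:annih}, $(\fa_J)_l$ is the annihilator of $\sum_{i\in J}\cH_l(X_i)$. Hence $\D^lg(x)$ lies in this sum for every $l$. Translations preserve $X_i$-invariance.
\end{proof}

\begin{observation}\label{obs:density}
If $\Omega$ is star-shaped with respect to a ball, then $K_J\cap C^\infty(\overline\Omega)$ is dense in $K_J$.
\end{observation}

\begin{proof}
Let the ball be centred at the origin, so that $\lambda\overline\Omega\subset\Omega$ for $0<\lambda<1$. The ideal $\fa_J$ is homogeneous. Hence for $g\in K_J$ the function $g(\lambda\,\cdot)$ solves the same equations near $\overline\Omega$, and so do its mollifications with small radius. They approximate $g$ in $L^p(\Omega)$ as $\lambda\to1$.
\end{proof}

\subsection{Splitting of higher derivatives}

\begin{lemma}\label{lem:split}
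Let $d\ge1$ and let $\cL$ be a finite set of subspaces of $\R^d$ which contains $\{0\}$ and $\R^d$ and is closed under sums. Then there are an integer $N\ge1$ and linear maps $\ell_Z:\cH_N\to\cH_N$, indexed by $Z\in\cL\setminus\{\R^d\}$, such that
\begin{enumerate}
\item $\sum_Z\ell_Z=\id$;
\item $\ell_Z\,\cH_N(X)\subset\cH_N(X)$ for all $X\in\cL$;
\item $\ell_Z\,\cH_N(X)=\{0\}$ for all $X\in\cL$ with $X\not\subset Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct the transposed maps. Call a degree-preserving linear map $a:\C[\xi]\to\C[\xi]$ \emph{$Z$-admissible} if it maps $\fp(X)$ into itself for all $X\in\cL$ and if its whole range lies in $\fp(X)$ for all $X\in\cL$ with $X\not\subset Z$. Enumerate $\cL=\{Z_0,\dots,Z_s\}$ by non-increasing dimension, so that $Z_0=\R^d$ and $Z_s=\{0\}$. For $r\ge1$ put
\[
 \fb_k(r):=\bigcap_{l\le k}\fp(Z_l)^r .
\]

\emph{Step 1. For $1\le k\le s$ and $r\ge1$ there are $r'\ge r$ and a $Z_k$-admissible map $a$ with}
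\begin{equation}\label{eq:peel}
 (1-a)\,\fb_{k-1}(r')\subset\fb_k(r).
\end{equation}
Write $Z=Z_k$ and consider the homogeneous ideals
\[
 \fc:=\bigcap_{X\in\cL,\ X\not\subset Z}\fp(X)^r,\qquad \fd:=\fc+\fp(Z)^r .
\]
Since $Z_l\not\subset Z$ for $l<k$, we have $\fc\subset\fb_{k-1}(r)$.

The ring $\C[\xi]$ is Noetherian. Therefore $\fd$ is a finite intersection of primary ideals $\mathfrak q_\nu$, and there is $t\ge1$ with $(\sqrt{\mathfrak q_\nu})^t\subset\mathfrak q_\nu$ for all $\nu$, see \cite[Theorem 7.13, Proposition 7.14]{AM}. Each prime ideal $\sqrt{\mathfrak q_\nu}$ contains $\fp(Z)$. It also contains $\fc$, and hence some $\fp(X)$ with $X\not\subset Z$. So it contains $\fp(W)$ for $W=X+Z$, and $W\in\cL$ is strictly larger than $Z$. Consequently
\begin{equation}\label{eq:primary}
 \bigcap_{W\in\cL,\ W\supsetneq Z}\fp(W)^t\subset\fd .
\end{equation}

Choose linear coordinates $\xi=(u,w)$ such that the variables $w$ generate $\fp(Z)$; for $Z=\{0\}$ there are no such variables. Expand polynomials as $F=\sum_\beta F_\beta(u)\,w^\beta$, and put $r':=r+t$. We claim that
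\begin{equation}\label{eq:coeff}
 F\in\fb_{k-1}(r'),\quad|\beta|<r\qquad\Longrightarrow\qquad F_\beta\in\fd.
\end{equation}
Indeed, every $W\in\cL$ with $W\supsetneq Z$ is one of $Z_0,\dots,Z_{k-1}$. Thus $F\in\fp(W)^{r+t}$, and $\partial_w^\beta F\in\fp(W)^t$ by the product rule. The substitution $w=0$ is a ring homomorphism which maps $\fp(W)$ into itself, because $\fp(W)$ contains the variables $w$. Hence $F_\beta=\partial_w^\beta F(u,0)/\beta!$ lies in $\fp(W)^t$, and \eqref{eq:primary} gives \eqref{eq:coeff}.

Next we choose a degree-preserving linear map $e:\C[u]\to\fc$ such that
\begin{equation}\label{eq:e}
 G-e(G)\in\fp(Z)^r\qquad\text{for all }G\in\C[u]\cap\fd.
\end{equation}
It is defined on a homogeneous basis of $\C[u]\cap\fd$ by the definition of $\fd$, and by zero on a graded complement. Set
\[
 aF:=\sum_{|\beta|<r}e(F_\beta)\,w^\beta .
\]
This map preserves degrees. Its range lies in $\fc$, hence in $\fp(X)$ for all $X\in\cL$ with $X\not\subset Z$. If $X\subset Z$, then $\fp(X)$ is generated by linear forms in $w$. It is therefore spanned by products $G(u)H(w)$ with homogeneous $H\in\fp(X)$. Such a product is mapped to $e(G)H$ if $\deg H<r$ and to $0$ otherwise. So $a$ is $Z$-admissible.

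Finally let $F\in\fb_{k-1}(r')$. By \eqref{eq:coeff} and \eqref{eq:e},
\[
 F-aF=\sum_{|\beta|<r}\big(F_\beta-e(F_\beta)\big)w^\beta+\sum_{|\beta|\ge r}F_\beta w^\beta\in\fp(Z)^r .
\]
Both $F$ and $aF$ lie in $\fb_{k-1}(r)$, and \eqref{eq:peel} follows.

\emph{Step 2. Conclusion.} Starting from $r_s=1$ and descending in $k$, Step~1 yields numbers $r_{k-1}$ and $Z_k$-admissible maps $a_k$ with $(1-a_k)\fb_{k-1}(r_{k-1})\subset\fb_k(r_k)$. Put $N:=r_0$. Then $\C[\xi]_N\subset\fb_0(r_0)$, while $\fb_s(r_s)=\{0\}$. Hence $(1-a_s)\cdots(1-a_1)$ vanishes on $\C[\xi]_N$. By telescoping,
\[
 \id=\sum_{k=1}^s a_k(1-a_{k-1})\cdots(1-a_1)\qquad\text{on }\C[\xi]_N .
\]
All factors preserve every $\fp(X)$, so the $k$-th summand is $Z_k$-admissible. Let $\ell_{Z_k}:\cH_N\to\cH_N$ be its transpose. Then (a) is clear, and (b) and (c) follow from \eqref{eq:annih}.
\end{proof}

\subsection{The averaged Taylor formula}
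Fix $\rho\in C_c^\infty(B_1)$ with $\int\rho=1$. Let $U\subset B_\Lambda\subset\R^d$ be open and star-shaped with respect to $B_1$. For $g\in C^\infty(\overline U)$, $x\in U$ and a linear map $\ell:\cH_N\to\cH_N$ define
\begin{align}
 \Pi g(x)&:=\int\rho(y)\sum_{k<N}\D^kg(y)[x-y]\dd y,\label{eq:Pi}\\
 R_\ell\, g(x)&:=N\int\rho(y)\int_0^1t^{N-1}\Big(\ell\,\D^Ng\big(x+t(y-x)\big)\Big)[x-y]\dd t\dd y.\label{eq:R}
\end{align}
Taylor's formula with integral remainder says that
\begin{equation}\label{eq:taylor}
 g=\Pi g+R_{\id}\,g .
\end{equation}
Integration by parts shows that the coefficients of the polynomial $\Pi g\in\cP_{N-1}$ are bounded by $c\,\norm{g}_{L^1(B_1)}$. The remainder is an operator of order zero.

\begin{lemma}\label{lem:CZ}
There is a constant $c=c(d,p,N,\ell,\rho,\Lambda)$, otherwise independent of $U$, such that
\[
 \norm{R_\ell\, g}_{L^p(U)}\le c\,\norm{g}_{L^p(U)}\qquad\text{for all }g\in C^\infty(\overline U).
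\]
\end{lemma}

Estimates of this kind are classical, cf.\ \cite{Sm,CM}. Since we need the uniformity in $U$, a proof is given in Appendix~\ref{app}.

\section{New closedness theorems for sums of plane waves}

\begin{lemma}\label{lem:basic}
Let $Y\neq\{0\}$ be a subspace of $\R^n$. Assume either that $\Omega$ is convex and has round sections along $Y$, or that $Y=\R^n$ and $\Omega$ is star-shaped with respect to a ball. Then there are $N\ge1$ and bounded linear operators $\Pi$ and $R_Z$ on $L^p(\Omega)$, where $Z$ runs over the flats with $Z\subsetneq Y$, such that for all $J\subset I(Y)$:
\begin{enumerate}
\item $\Pi+\sum_ZR_Z=\id$;
\item $R_ZK_J\subset K_{J\cap I(Z)}$;
\item if $g\in K_J$, then on almost every section $\Omega_z$ the function $\Pi g$ belongs to $\sum_{i\in J}\cP_{N-1}(X_i)$;
\item there are bounded linear operators $\Sigma_i:L^p(\Omega)\to L^p(\Omega;X_i)$, $i\in I(Y)$, with $\sum_i\Sigma_ig=\Pi g$ for all $g\in K_{I(Y)}$.
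\end{enumerate}
\end{lemma}

\begin{remark}\label{rem:single}
For $J=\{i\}$, parts (b) and (c) say that $\Pi$ and $R_Z$ map $L^p(\Omega;X_i)$ into itself, and that $R_Z$ vanishes on this space unless $X_i\subset Z$.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
Identify $Y$ with $\R^d$, and let $\cL$ consist of $Y$ and the flats contained in $Y$. Let $N$ and $\ell_Z$ be given by Lemma~\ref{lem:split}. Choose linear maps $\sigma_i:\cP_{N-1}\to\cP_{N-1}(X_i)$, $i\in I(Y)$, such that $\sum_i\sigma_ih=h$ for all $h\in\sum_{i\in I(Y)}\cP_{N-1}(X_i)$.

We first normalize the sections. In the convex case, enumerate a countable dense set of pairs $(y_0,r)\in Y\times(0,\infty)$. For $z\in\pi_Y\Omega$ let $(y_0(z),r(z))$ be the first pair with
\[
 y_0+\overline{B_r}\subset\Omega_z\subset y_0+\overline{B_{2\Lambda r}} .
\]
Such a pair exists by roundness. The first inclusion is an open condition on $z$ and the second is a closed one. So $y_0$ and $r$ are Borel functions with countably many values. In the star-shaped case there is only one section, and we take the centre and the radius of the given ball. In both cases the sets
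\[
 U_z:=\big(\Omega_z-y_0(z)\big)/r(z)
\]
are star-shaped with respect to $B_1$ and lie in a fixed ball.

For $g\in C^\infty(\overline\Omega)$, apply the operators $\Pi$, $R_{\ell_Z}$ and $\sigma_i\Pi$ of \eqref{eq:Pi} and \eqref{eq:R} to the function $y\mapsto g(z+y_0(z)+r(z)y)$ on $U_z$, and transform back to $\Omega_z$. This defines measurable functions $\Pi g$, $R_Zg$ and $\Sigma_ig$ on $\Omega$ which are smooth on each section. By Lemma~\ref{lem:CZ} and the bound for the coefficients of $\Pi g$, the three operators are bounded on $L^p(\Omega_z)$ uniformly in $z$. By Fubini's theorem and density they extend to bounded operators on $L^p(\Omega)$.

Part (a) follows from \eqref{eq:taylor} and Lemma~\ref{lem:split}(a). The conclusions of (b) and (c) are stable under $L^p$-convergence. By Observation~\ref{obs:density} we may therefore assume that $g\in K_J\cap C^\infty(\overline\Omega)$. We fix a section and work on $U_z$. The equations $q(\partial)g=0$, $q\in\fa_J$, remain valid there because $\fa_J$ is homogeneous.

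The polynomial $\Pi g$ is an average of Taylor polynomials of $g$. Thus Observation~\ref{obs:taylor} gives (c), and (d) follows from the choice of the $\sigma_i$.

For (b), fix $y\in B_1$ and $t\in(0,1)$ and consider the integrand of \eqref{eq:R},
\[
 G(x):=\Big(\ell_Z\,\D^Ng\big(x+t(y-x)\big)\Big)[x-y].
\]
Suppose for a moment that $g$ is an $X_i$-invariant polynomial. Then $\D^Ng$ takes values in $\cH_N(X_i)$ and is constant along $X_i$. By Lemma~\ref{lem:split}(b) the function $G$ is $X_i$-invariant, and by Lemma~\ref{lem:split}(c) it vanishes unless $i\in I(Z)$. Hence
\begin{equation}\label{eq:qG}
 q(\partial)G=0\qquad\text{for all }q\in\fa_{J\cap I(Z)}
\end{equation}
whenever $g$ is a sum of $X_i$-invariant polynomials with $i\in J$.

For general $g$, the number $q(\partial)G(x)$ depends only on finitely many derivatives of $g$ at the single point $x+t(y-x)\in U_z$. We may thus replace $g$ by a Taylor polynomial of high degree at this point. By Observation~\ref{obs:taylor}, \eqref{eq:qG} holds for $g$ as well. Integration in $t$ and $y$ gives $q(\partial)R_Zg=0$ on every section. By Fubini's theorem the same is true in $\mathscr D'(\Omega)$, so that $R_Zg\in K_{J\cap I(Z)}$.
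\end{proof}

One application of the lemma gives the reduction to proper flats.

\begin{theorem}\label{thm:reduction}
Let $\Omega\subset\R^n$ be bounded and star-shaped with respect to a ball, and let $1<p<\infty$. Then $S$ is closed in $L^p(\Omega)$ if and only if $S_{I(Z)}$ is closed for every flat $Z\ne\R^n$.
\end{theorem}

\begin{proof}
Assume that all these partial sums are closed, and apply Lemma~\ref{lem:basic} with $Y=\R^n$. For $g\in S$ we get
\[
 g=\sum_{i=1}^m\Sigma_ig+\sum_ZR_Zg .
\]
By Remark~\ref{rem:single}, $R_Zg\in S_{I(Z)}$. So $R_Zg$ has a representation whose summands are bounded by $c\norm{R_Zg}_{L^p}\le c'\norm{g}_{L^p}$. Collecting terms yields \eqref{eq:stable}.

Conversely, assume \eqref{eq:stable}. Let $Z\neq\R^n$ be a flat and $g\in S_{I(Z)}$. For $j\notin I(Z)$ the space $Z^\perp\cap X_j^\perp$ is a proper subspace of $Z^\perp$. Hence there is $\xi\in Z^\perp$ which lies in none of these $X_j^\perp$. The functions $e_k(x):=\mathrm e^{\ii k\,\xi\cdot x}$ are constant along $Z$, so that $e_kg\in S$. Write
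\[
 e_kg=\sum_{i=1}^m f_{i,k},\qquad f_{i,k}\in L^p(\Omega;X_i),\qquad\sum_{i=1}^m\norm{f_{i,k}}_{L^p}\le c\norm{g}_{L^p}.
\]
Along a subsequence, $\overline{e_k}f_{i,k}\rightharpoonup f_i$ in $L^p(\Omega)$. Then $g=\sum f_i$ and $\sum\norm{f_i}_{L^p}\le c\norm g_{L^p}$. For $i\in I(Z)$ we have $f_i\in L^p(\Omega;X_i)$. For $j\notin I(Z)$ choose $v\in X_j$ with $\xi\cdot v\ne0$. Then
\[
 \overline{e_k}f_{j,k}=\frac{\ii}{k\,\xi\cdot v}\,\partial_v\big(\overline{e_k}f_{j,k}\big)\longrightarrow0\qquad\text{in }\mathscr D'(\Omega),
\]
and so $f_j=0$. Thus $S_{I(Z)}$ satisfies \eqref{eq:stable} with the same constant.
\end{proof}

Repeated application of the lemma gives the main result.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^n$ be a bounded convex domain and let $1<p<\infty$. Assume that $\Omega$ has round sections along every flat $Y$ with $\#I(Y)\ge2$. Then there are bounded linear operators $E_i:L^p(\Omega)\to L^p(\Omega;X_i)$ such that
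\[
 g=E_1g+\dots+E_mg\qquad\text{for all }g\in K_{\{1,\dots,m\}}.
\]
In particular $S$ is closed, it is given by \eqref{eq:kernel}, and $E_1+\dots+E_m$ is a bounded projection of $L^p(\Omega)$ onto $S$.
\end{theorem}

\begin{remark}
The proof shows that the norms of the $E_i$ are bounded in terms of $p$, the subspaces $X_i$ and the roundness constants $\Lambda$ only.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By induction on the dimension of a flat $Y$ we construct bounded linear operators $E_i^Y:L^p(\Omega)\to L^p(\Omega;X_i)$, $i\in I(Y)$, with
\begin{equation}\label{eq:ind}
 g=\sum_{i\in I(Y)}E_i^Yg\qquad\text{for all }g\in K_{I(Y)}.
\end{equation}
If $I(Y)=\emptyset$, then $K_{I(Y)}=\{0\}$ and there is nothing to do. If $I(Y)=\{i\}$, then $Y=X_i$, and we let $E_i^Yg$ be the mean value of $g$ over each section. Otherwise Lemma~\ref{lem:basic} applies, and we put
\[
 E_i^Y:=\Sigma_i+\sum_{X_i\subset Z\subsetneq Y}E_i^ZR_Z,
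\]
the sum being taken over flats $Z$. Let $g\in K_{I(Y)}$. Then $R_Zg\in K_{I(Z)}$ by Lemma~\ref{lem:basic}(b). The induction hypothesis and parts (d) and (a) of that lemma give
\[
 \sum_{i\in I(Y)}E_i^Yg=\Pi g+\sum_ZR_Zg=g .
\]
This proves \eqref{eq:ind}. The choice $Y=X_1+\dots+X_m$ gives the operators $E_i$. In particular $K_{\{1,\dots,m\}}\subset S$, and the reverse inclusion is trivial.
\end{proof}

To verify the hypothesis, only a part of the boundary has to be examined. For a subspace $Y\neq\R^n$ let
\[
 \Gamma_Y:=\{x\in\overline\Omega\mid\pi_Yx\in\partial(\pi_Y\Omega)\}.
\]
This is the set where $\overline\Omega$ is touched by supporting hyperplanes parallel to $Y$. Along $Y=\R^n$ every convex domain has round sections.

\begin{lemma}\label{lem:round}
Let $\{0\}\ne Y\neq\R^n$. A bounded convex domain $\Omega$ has round sections along $Y$ in either of the following cases:
\begin{enumerate}
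\item near every point of $\Gamma_Y$ the boundary is $C^2$ with positive principal curvatures;
\item $\overline\Omega$ is a polytope and $\Gamma_Y$ contains no segment parallel to $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta(z):=\dist(z,\partial(\pi_Y\Omega))$, and fix a ball $x_0+B_{r_0}\subset\Omega$. Every $z\in\pi_Y\Omega$ is a convex combination of $\pi_Yx_0$ and a point of $\partial(\pi_Y\Omega)$, and the weight of $\pi_Yx_0$ is at least $\delta(z)/\diam\Omega$. By convexity,
\begin{equation}\label{eq:inradius}
 \Omega_z\text{ contains a ball of radius }r_0\,\delta(z)/\diam\Omega .
\end{equation}

(a) Let $\nu$ be the inner unit normal at a boundary point $x$ near the compact set $\Gamma_Y$. Uniformly in such $x$ we have $\nu\cdot(x'-x)\ge c|x'-x|^2$ for all $x'\in\overline\Omega$ close to $x$. By convexity and boundedness this extends to all $x'\in\overline\Omega$, with a smaller constant. Together with the $C^2$-regularity this gives $0<a<b$ such that
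\[
 x+a\nu+B_a\subset\Omega\subset x+b\nu+B_b
\]
for all boundary points $x$ in a neighbourhood of $\Gamma_Y$. If $\delta(z)$ is small, the closure of the section $z+\Omega_z$ lies in this neighbourhood. Take $x$ in its relative boundary. The plane $x+Y$ cuts the two balls in balls of radii $a|\nu_Y|$ and $b|\nu_Y|$, where $\nu_Y$ is the component of $\nu$ in $Y$. So these sections are round with $\Lambda=2b/a$. The remaining sections are covered by \eqref{eq:inradius}.

(b) For a unit vector $\tau\in Y$ let $h_\tau(z):=\max\{\tau\cdot y\mid y\in Y,\ z+y\in\overline\Omega\}$. On $\pi_Y\overline\Omega$ this function is the minimum of finitely many affine functions, and hence it is Lipschitz. By assumption the width $h_\tau+h_{-\tau}$ vanishes on $\partial(\pi_Y\Omega)$. Letting $\tau$ run through an orthonormal basis of $Y$, we get $\diam\Omega_z\le c\,\delta(z)$. Now use \eqref{eq:inradius}.
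\end{proof}

\begin{corollary}\label{cor:examples}
Let $\Omega\subset\R^n$ be a bounded convex domain and let $1<p<\infty$. The conclusions of Theorem~\ref{thm:main} hold
\begin{enumerate}
\item for every finite family of subspaces, if $\partial\Omega$ is $C^2$ with positive principal curvatures;
\item for the family $QX_1,\dots,QX_m$ and almost every $Q\in\mathrm{SO}(n)$, if $\overline\Omega$ is a polytope and $X_1,\dots,X_m$ are arbitrary.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:round}(a). For (b), let $Y$ be a flat and let $F$ be the direction space of a face. For almost every $Q$ we have $F\cap QY=\{0\}$ or $F+QY=\R^n$. A segment in $\Gamma_{QY}$ parallel to $QY$ would lie in a face which is contained in a hyperplane parallel to $QY$. For this face both alternatives would fail. As there are only finitely many flats and faces, Lemma~\ref{lem:round}(b) applies for almost every $Q$.
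\end{proof}

\begin{remark}
For lines in $\R^3$, Lemma~\ref{lem:round}(a) needs positive curvature only where the supporting plane is parallel to two of the lines. In this way Theorem~\ref{thm:main} contains the three-dimensional theorem of \cite{Bo} for $1<p<\infty$.
\end{remark}

We turn to tomography. Let $p'=p/(p-1)$. For $u\in L^{p'}(\Omega)$, extended by zero, put
\[
 P_iu(z):=\int_{X_i}u(z+y)\dd y,\qquad z\in X_i^\perp,
\]
and let $w_i:=P_i1_\Omega$ and $\Omega_i:=\pi_{X_i}\Omega$. The conditions \eqref{eq:moment} below are Helgason's moment conditions \cite{He}, restricted to finitely many directions.

\begin{corollary}\label{cor:tomo}
Let the assumptions of Theorem~\ref{thm:main} hold.
\begin{enumerate}
\item Measurable functions $h_i$ on $\Omega_i$, $1\le i\le m$, are of the form $h_i=P_iu$ with a common $u\in L^{p'}(\Omega)$ if and only if $\int_{\Omega_i}|h_i|^{p'}w_i^{1-p'}\dd z<\infty$ for all $i$, and for every $k\ge0$ there is a homogeneous polynomial $Q_k$ of degree $k$ on $\R^n$ with
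\begin{equation}\label{eq:moment}
 \int_{\Omega_i}h_i(z)\,(\xi\cdot z)^k\dd z=Q_k(\xi)\qquad\text{for all }i\text{ and all }\xi\in X_i^\perp .
\end{equation}
In that case one can choose $u$ with $\norm u_{L^{p'}}^{p'}\le c\sum_i\int_{\Omega_i}|h_i|^{p'}w_i^{1-p'}\dd z$.
\item Let $p=2$. Let $A_i$ and $A_\infty$ be the orthogonal projections onto $\ker P_i$ and $\bigcap_i\ker P_i$. Then there is $\theta<1$ such that the Kaczmarz iteration satisfies $\norm{(A_m\cdots A_1)^k-A_\infty}\le\theta^k$ for all $k\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The space $L^p(\Omega;X_i)$ is isometric to $L^p(\Omega_i,w_i\dd z)$. Its dual under the pairing $\int Fh\dd z$ is $L^{p'}(\Omega_i,w_i^{1-p'}\dd z)$. With these identifications $P=(P_1,\dots,P_m)$ is the adjoint of the summation map $T:(f_i)\mapsto\sum f_i$. Since $T$ has closed range, the range of $P$ is closed and equals the annihilator of $\ker T$. The bound for $u$ follows from the open mapping theorem. The conditions \eqref{eq:moment} are necessary, with $Q_k(\xi)=\int u(x)(\xi\cdot x)^k\dd x$.

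Assume conversely \eqref{eq:moment}. There is a linear functional $\lambda_k$ on $\cH_k$ with $\lambda_k\big((\xi\cdot x)^k\big)=Q_k(\xi)$. The powers $(\xi\cdot x)^k$ with $\xi\in X_i^\perp$ span $\cH_k(X_i)$, so that $h_i$ acts on $\cH_k(X_i)$ as $\lambda_k$. Splitting into homogeneous parts, we see that $(h_i)$ annihilates all tuples of polynomials in $\ker T$. It remains to show that these are dense in $\ker T$.

We prove by induction on the dimension of a flat $Y$ that every $f\in\ker T$ with $f_i=0$ for $i\notin I(Y)$ is a limit of such tuples. If $\#I(Y)\le1$, then $f=0$. Otherwise we apply Lemma~\ref{lem:basic} to each component and obtain $f=\Pi f+\sum_ZR_Zf$. By Remark~\ref{rem:single} all terms lie in $\ker T$, and the induction hypothesis applies to $R_Zf$. By Lemma~\ref{lem:basic}(c),
\[
 \Pi f(z+y)=\sum_\nu\varphi_\nu(z)\,H^\nu(y)
\]
with measurable $\varphi_\nu$. Here the $H^\nu$ form a basis of the tuples in $\prod_{i\in I(Y)}\cP_{N-1}(X_i)$ on $Y$ whose sum is zero. Cutting off the set where some $|\varphi_\nu|$ is large, we may assume by dominated convergence that the $\varphi_\nu$ are bounded. Then we approximate them by polynomials in $L^p(\pi_Y\Omega)$. Both steps stay within $\ker T$.

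(b) This is the standard consequence of closedness, cf.\ \cite{BBL}. We have $\ker P_i=L^2(\Omega;X_i)^\perp$. Hence $A:=A_m\cdots A_1$ is the identity on $S^\perp=\bigcap_i\ker P_i$ and maps $S$ into itself. For $u\in S$ and $c:=\sum_i\norm{E_i}$,
\[
 \norm u^2=\sum_i\langle u-A_iu,E_iu\rangle\le c\,\norm u\max_i\norm{u-A_iu}.
\]
Put $u_0=u$ and $u_i=A_iu_{i-1}$. Since $u_i\in\ker P_i$,
\[
 \norm{u-A_iu}^2\le\norm{u-u_i}^2\le m\sum_{j=1}^m\norm{u_j-u_{j-1}}^2=m\big(\norm u^2-\norm{Au}^2\big).
\]
Thus $\norm{Au}\le\theta\norm u$ on $S$ with $\theta^2=1-1/(mc^2)$.
\end{proof}

\section{Comparison of the conditions on the domain and on the family}
We first show that the geometric hypothesis of Theorem~\ref{thm:main} cannot be weakened if all families are to be admitted.

\begin{theorem}\label{thm:necessity}
Let $\Omega\subset\R^n$ be a bounded convex domain and let $1<p<\infty$. The sum \eqref{eq:S} is closed for every finite family of subspaces if and only if $\Omega$ has round sections along every non-zero subspace. In particular, this property does not depend on $p$.
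\end{theorem}

\begin{proof}
Sufficiency is Theorem~\ref{thm:main}. Suppose that the sections along a subspace $Y$ of dimension $d$ are not round. Then there are sections $\Omega_{z_k}$ with diameters $\delta_k$ whose inradii are $o(\delta_k)$. Pick $y_k\in\Omega_{z_k}$. By Blaschke's selection theorem we may assume that the closures of $(\Omega_{z_k}-y_k)/\delta_k$ converge to a compact convex set $C\subset Y$. It contains $0$, has diameter $1$ and has no interior points in $Y$. Let $\tau$ be a unit vector along a diameter of $C$, and let $\nu\in Y$ be a unit vector orthogonal to $C$. Put
\[
 X_1:=Y\cap\tau^\perp,\qquad X_2:=Y\cap(\tau+\nu)^\perp .
\]
These are distinct hyperplanes of $Y$, and so $X_1+X_2=Y$.

The sections depend continuously on $z\in\pi_Y\Omega$ in the Hausdorff distance. Hence, for large $k$, there are $\varepsilon_k\to0$ and small balls $V_k\subset\pi_Y\Omega$ around $z_k$ with the following property. For $z\in V_k$ the section $\Omega_z$ has width at least $\delta_k/2$ in the direction $\tau$, and $|\nu\cdot(y-y_k)|\le\varepsilon_k\delta_k$ on $\Omega_z$. Let $\mu_k$ be the volume of $\Omega\cap\pi_Y^{-1}V_k$, and define
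\[
 f_1:=-1_{V_k}(z)\,\tau\cdot(y-y_k),\qquad f_2:=1_{V_k}(z)\,(\tau+\nu)\cdot(y-y_k),\qquad g_k:=f_1+f_2 .
\]
Then $f_i\in L^p(\Omega;X_i)$ and $\norm{g_k}_{L^p}^p\le(\varepsilon_k\delta_k)^p\mu_k$.

Let $g_k=f_1'+f_2'$ be any other representation. Then $f_1'-f_1=f_2-f_2'$ is constant along both $X_1$ and $X_2$, and hence on each section. For $z\in V_k$, shrink $\Omega_z$ by the factor $1/4$ towards two points of its closure where $\tau\cdot y$ is minimal and maximal. This gives two subsets of measure $4^{-d}|\Omega_z|$ on which the values of $\tau\cdot y$ differ by at least $\delta_k/4$. On one of them $|f_1'|\ge\delta_k/8$. Therefore
\[
 \norm{f_1'}_{L^p}^p\ge4^{-d}(\delta_k/8)^p\mu_k ,
\]
and \eqref{eq:stable} fails as $k\to\infty$.
\end{proof}

Since two subspaces were enough in this proof, one might expect that closedness for a given family can also be tested on pairs. This is false.

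\begin{proposition}\label{prop:pairs}
Let $1<p<\infty$ and $\Omega=\{x\in\R^4\mid 0<x_1<1,\ 0<x_2<1,\ 0<x_3<x_4<1\}$. Consider the planes
\[
 X_1=\{x_1=x_4=0\},\qquad X_2=\{x_2=x_4=0\},\qquad X_3=\{x_1+x_2+x_3=x_4=0\}.
\]
Then any two of the spaces $L^p(\Omega;X_i)$ have a closed sum, but the sum of all three is not closed.
\end{proposition}

\begin{proof}
By symmetry it suffices to consider the pairs $(1,j)$ with $j\in\{2,3\}$. Let $g=f_1+f_j$ with $f_1=F(x_1,x_4)$, and put $\overline F(x_4):=\int_0^1F(s,x_4)\dd s$. For fixed $(x_3,x_4)$ the function $g$ is a sum of two plane waves on the unit square, with two fixed different directions. By Theorem~\ref{thm:main} the sum of these two spaces is closed, and their intersection consists of the constants. Hence
\[
 \int_0^1|F(x_1,x_4)-\overline F(x_4)|^p\dd x_1\le c\int_0^1\!\!\int_0^1|g(x)|^p\dd x_1\dd x_2
\]
with $c$ independent of $(x_3,x_4)$. Integration over these variables shows that $g=(f_1-\overline F)+(f_j+\overline F)$ is a representation as in \eqref{eq:stable}.

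For the three spaces, let $\chi$ be the indicator function of $\Omega\cap\{x_4<\varepsilon\}$ and put
\[
 g:=\chi\,x_3=-\chi\,x_1-\chi\,x_2+\chi\,(x_1+x_2+x_3)\in S .
\]
Then $\norm g_{L^p}\le\varepsilon\norm\chi_{L^p}$. Let $g=f_1+f_2+f_3$ be any representation. The vector $v=(1,0,-1,0)$ lies in $X_2\cap X_3$, and $\partial_3f_1=0$. Thus $\partial_1f_1=\partial_vf_1=\partial_vg=-\chi$. It follows that $f_1+\chi x_1$ depends on $x_4$ only, so that $\norm{f_1}_{L^p}\ge c\norm\chi_{L^p}$ with $c>0$ independent of $\varepsilon$. This contradicts \eqref{eq:stable} for small $\varepsilon$.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{AM} M.~F. Atiyah and I.~G. Macdonald, \emph{Introduction to Commutative Algebra}, Addison-Wesley, 1969.
\bibitem{BBL} H.~H. Bauschke, J.~M. Borwein and A.~S. Lewis, The method of cyclic projections for closed convex sets in Hilbert space, \emph{Contemp. Math.} 204 (1997), 1--38.
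\bibitem{Bo} J.~Boman, On the closure of spaces of sums of ridge functions and the range of the X-ray transform, \emph{Ann. Inst. Fourier} 34 (1984), 207--239.
\bibitem{CM} M.~Costabel and A.~McIntosh, On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains, \emph{Math. Z.} 265 (2010), 297--320.
\bibitem{DS} T.~Dupont and R.~Scott, Polynomial approximation of functions in Sobolev spaces, \emph{Math. Comp.} 34 (1980), 441--463.
\bibitem{Fa} K.~J. Falconer, Consistency conditions for a finite set of projections of a function, \emph{Math. Proc. Cambridge Philos. Soc.} 85 (1979), 61--68.
\bibitem{Fe13} I.~S. Feshchenko, On the closedness of the sum of ranges of operators $A_k$ with almost compact products $A_i^*A_j$, arXiv:1307.1611.
\bibitem{Fe16} I.~Feshchenko, When is the sum of complemented subspaces complemented?, arXiv:1606.08048.
\bibitem{Gr} L.~Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, 2014.
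\bibitem{HS} C.~Hamaker and D.~C. Solmon, The angles between the null spaces of X rays, \emph{J. Math. Anal. Appl.} 62 (1978), 1--23.
\bibitem{Ha} M.~Hartz, Topological isomorphisms for some universal operator algebras, \emph{J. Funct. Anal.} 263 (2012), 3564--3587.
\bibitem{He} S.~Helgason, The Radon transform on Euclidean spaces, compact two-point homogeneous spaces and Grassmann manifolds, \emph{Acta Math.} 113 (1965), 153--180.
\bibitem{HLW} J.~Hu, T.~Lin and Q.~Wu, A construction of $C^r$ conforming finite element spaces in any dimension, \emph{Found. Comput. Math.} 24 (2024), 1941--1977.
\bibitem{LMN} P.~Lewintan, S.~M\"uller and P.~Neff, Korn inequalities for incompatible tensor fields in three space dimensions with conformally invariant dislocation energy, \emph{Calc. Var. Partial Differential Equations} 60 (2021), article 150.
\bibitem{PSS} B.~E. Petersen, K.~T. Smith and D.~C. Solmon, Sums of plane waves, and the range of the Radon transform, \emph{Math. Ann.} 243 (1979), 153--161.
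\bibitem{Pi} A.~Pinkus, \emph{Ridge Functions}, Cambridge University Press, 2015.
\bibitem{Sm} K.~T. Smith, Formulas to represent functions by their derivatives, \emph{Math. Ann.} 188 (1970), 53--77.
\bibitem{Sv} L.~Svensson, Functional analytic approach to stability problems in three-dimensional theoretical tomography, \emph{J. Math. Anal. Appl.} 139 (1989), 303--310.
\end{thebibliography}
}

\appendix
\section{Appendix: the $L^p$-estimate for the Taylor remainder}\label{app}
We use Mikhlin's multiplier theorem \cite[Theorem 6.2.7]{Gr} in the following form. If $M$ is smooth on $\R^d\setminus\{0\}$ and $|\xi|^{|\gamma|}|\partial^\gamma M(\xi)|\le A$ for all $|\gamma|\le d+1$, then the Fourier multiplier with symbol $M$ has norm at most $c(d,p)A$ on $L^p(\R^d)$ for $1<p<\infty$.

\begin{proof}[Proof of Lemma \ref{lem:CZ}]
The function $R_\ell\,g(x)$ is a linear combination, with coefficients depending only on $\ell$ and $N$, of the terms
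\[
 \int_0^1t^{N-1}\int\rho(y)\,(x-y)^\beta\,(\partial^\alpha g)\big(x+t(y-x)\big)\dd y\dd t,\qquad|\alpha|=|\beta|=N .
\]
We integrate by parts in $y$. The inner integral becomes
\[
 t^{-N}\int\psi(x,y)\,g\big(x+t(y-x)\big)\dd y,\qquad\psi(x,y):=(-1)^N\partial_y^\alpha\big(\rho(y)(x-y)^\beta\big).
\]
Choose $\zeta\in C_c^\infty(\R^d)$ with $\zeta=1$ on $B_\Lambda$ and set $\Psi(x,h):=\zeta(x)\psi(x,x+h)$. Then $\Psi\in C_c^\infty(\R^{2d})$ does not depend on $U$, and $\int\Psi(x,h)\dd h=0$ because $N\ge1$. Let $\tilde g$ be the extension of $g|_U$ by zero. For $x\in U$ and $y\in B_1$ the point $x+t(y-x)$ lies in $U$. So on $U$ our term is the pointwise limit, as $\varepsilon\to0$, of
\[
 T_\varepsilon\tilde g(x):=\int_\varepsilon^1\int\Psi(x,h)\,\tilde g(x+th)\dd h\,\frac{\mathrm dt}{t}.
\]
By Fourier inversion in $x$ we have $\Psi(x,h)=\int\mathrm e^{\ii\eta\cdot x}\Psi_\eta(h)\dd\eta$. The functions $\Psi_\eta$ have mean zero and are supported in a fixed ball, and each of their $C^k$-norms decays rapidly in $\eta$. Hence, for every multi-index $\gamma$,
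\[
 |\xi|^{|\gamma|}\,|\partial^\gamma\widehat{\Psi_\eta}(\xi)|\le c_\gamma\,(1+|\eta|)^{-d-1}\min\{|\xi|,|\xi|^{-1}\}.
\]
Now $T_\varepsilon\tilde g(x)=\int\mathrm e^{\ii\eta\cdot x}\,T_{\eta,\varepsilon}\tilde g(x)\dd\eta$, where $T_{\eta,\varepsilon}$ is the Fourier multiplier with symbol
\[
 M_{\eta,\varepsilon}(\xi):=\int_\varepsilon^1\widehat{\Psi_\eta}(-t\xi)\,\frac{\mathrm dt}{t}.
\]
Since $\int_0^\infty\min\{t|\xi|,(t|\xi|)^{-1}\}\,\mathrm dt/t=2$, this symbol satisfies Mikhlin's condition with $A=c\,(1+|\eta|)^{-d-1}$, uniformly in $\varepsilon$. Minkowski's inequality gives $\norm{T_\varepsilon\tilde g}_{L^p(\R^d)}\le c\,\norm g_{L^p(U)}$, and Fatou's lemma completes the proof.
\end{proof}

\end{document}
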